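\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\newcommand{\eff}{\mathsf{eff}}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Var}[1]{\mathrm{Var}\left[#1\right]}
\newcommand{\Shat}{\widehat{\bm S}}

\title{Testing Support Size Without Chebyshev Polynomials}
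\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit two tasks for an algorithm that receives samples from a distribution $p$ on a countable domain:
\begin{enumerate}
\item Distinguish the case that $p$ has at most $n$ elements in its support from the case that $p$ is $\epsilon$-far from every such distribution.
\item Report a lower bound on the support size that is at least the $\epsilon$-effective support size, capped at $n$.
\end{enumerate}
Ferreira Pinto Jr.\ and Harms solved task (1) with $O(\frac{n}{\epsilon\log n}\min\{\log(1/\epsilon),\log n\})$ samples. We give a short, self-contained proof of their theorem. It yields, for both tasks, the optimal bound $O(\frac{n}{\epsilon\log n})$, recently obtained by Bao, Gao, and Yao for (1) and by Wang for both. Those proofs all construct approximating polynomials. We instead take the weights of the estimator from the Taylor series of $(2-2\cos\sqrt{x})/x$, which reduces the approximation theory to a one-line trigonometric inequality. One tester and one analysis cover every $n\ge2$ and every $\epsilon\in(0,1)$.
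\end{abstract}

\section{Introduction}

The outcomes missing from a sample are often the very ones we would like to count. Here is one such situation.

\begin{example}
\label{ex:cache}
A server receives independent queries from an unknown distribution, and its cache has room for a million answers. The operator wants to know which of the following holds:
\begin{enumerate}
\item At most a million different queries are possible, so the cache is large enough.
\item However the cache is filled, more than 1\% of the traffic will miss it.
\end{enumerate}
She could watch the traffic until the cache overflows. How much earlier can she tell that it is going to?
\end{example}

Call $p$ \emph{$\epsilon$-far from support size $n$} if its total variation distance to every distribution $q$ with $|\supp(q)|\le n$ exceeds $\epsilon$. The operator needs the following kind of algorithm.

\begin{definition}[Support-size tester]
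Given $n\in\mathbb N$, $\epsilon\in(0,1)$, and independent samples from an arbitrary distribution $p$ on a countable domain, a \emph{support-size tester} must
\begin{enumerate}
\item accept with probability at least $3/4$ when $|\supp(p)|\le n$; and
\item reject with probability at least $3/4$ when $p$ is $\epsilon$-far from support size $n$.
\end{enumerate}
\end{definition}

Counting unseen outcomes is an old subject in statistics \cite{FCW43,GT56,Cha84}, surveyed in \cite{BF93}. Valiant and Valiant \cite{VV11} showed that a logarithmic factor can be saved over simply waiting to see them. Wu and Yang \cite{WY19} then used Chebyshev polynomials to estimate support size optimally when the nonzero probabilities are bounded from below. A tester has no such promise.

\subsection{The Sample Complexity of Testing}

Our subject is the main theorem of Ferreira Pinto Jr.\ and Harms.\footnote{As usual, logarithms inside $O(\cdot)$ are read as being at least $1$. This matters only for $n=1$ and for $\epsilon$ near $1$, where the literal expression is undefined or tends to zero. The analysis in \cite{FH26} takes $\epsilon<1/3$.}

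\begin{theorem}[{\cite[Theorem 1.3]{FH26}}]
\label{thm:fh}
For every $n\in\mathbb N$ and $\epsilon\in(0,1)$, there is a support-size tester that uses
\[
O\left(\frac{n}{\epsilon\log n}\cdot\min\{\log(1/\epsilon),\log n\}\right)
\]
samples.
\end{theorem}

The last factor was recently removed by Bao, Gao, and Yao \cite{BGY26} (for finite domains) and independently by Wang \cite{Wan26}. The result matches the lower bound $\Omega(\frac{n}{\epsilon\log n})$ for $\epsilon$ below a small constant, which comes from \cite{VV11,WY19} and is written out in \cite{BGY26}. We prove this stronger upper bound directly.

\begin{theorem}
\label{thm:main}
For every $n\ge2$ and $\epsilon\in(0,1)$, there is a support-size tester that uses at most
\[
8\cdot10^4\cdot\frac{n}{\epsilon\ln n}
\]
samples. For $n=1$, there is one that uses $O(1/\epsilon)$ samples.
\end{theorem}

Theorem~\ref{thm:fh} is an immediate consequence. Our contribution is the proof, not the rate. Beyond calculus, it uses only the independence of counts in a Poisson sample and the inequalities of Markov and Chebyshev. We have not optimized the constant.

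\subsection{Lower Bounds on Support Size}

The operator in Example~\ref{ex:cache} might also ask how large a cache to buy. The relevant quantity is the following.

\begin{definition}[Effective support size]
We write $\eff_\epsilon(p)$ for the least support size of a distribution within total variation distance $\epsilon$ of $p$.
\end{definition}

The statistic used by our tester also gives a numerical guarantee.

\begin{corollary}
\label{cor:lb}
For every $n\ge2$ and $\epsilon\in(0,1)$, there is an algorithm that uses $O(\frac{n}{\epsilon\log n})$ samples and outputs an integer $\bm T$ such that, with probability at least $3/4$,
\[
\min\{\eff_\epsilon(p),n\}\le \bm T\le|\supp(p)|.
\]
\end{corollary}

This recovers a theorem of Wang \cite{Wan26}. It strengthens \cite[Corollary 1.6]{FH26}, where the sample size is that of Theorem~\ref{thm:fh} and the right-hand side is $(1+\epsilon)|\supp(p)|$.

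\subsection{Techniques and Open Problems}

Like its predecessors, our tester gives a weight $w(j)$ to each element that is seen $j$ times, with $w(0)=0$, and adds up the weights. If the count of an element is Poisson with mean $\lambda$, its expected weight is
\[
1-e^{-\lambda}P(\lambda),\qquad\text{where }P(\lambda)=\sum_{j\ge0}(1-w(j))\frac{\lambda^j}{j!}.
\]
So we need a function $P$ that falls quickly from $P(0)=1$ towards zero. Its derivatives $P^{(j)}(0)=1-w(j)$ must also be small enough to keep the variance under control. The three earlier proofs take $P$ to be a polynomial of degree $O(\log n)$.

\begin{itemize}
\item In \cite{FH26}, $P$ is a Chebyshev polynomial fitted to an interval, as in \cite{WY19}. The proof bounds its coefficients and treats the ranges below, inside, and above the interval separately, using a differential inequality in the first range. A different tester handles small $\epsilon$.
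\item The proof in \cite{Wan26} is the simplest earlier one that we know. It takes the maximum of the number of distinct elements seen and $\Theta(\log\log n)$ Chebyshev statistics, one for each dyadic scale. It still needs the coefficient bounds and the three ranges. It also needs a union bound over the scales, a four-case soundness argument, and a separate treatment of small $n$.
\item In \cite{BGY26}, $P$ is a Fej\'er polynomial, built from Chebyshev polynomials. That paper solves a more general problem in which samples are sets. Its tester merges samples, removes an initial union, and truncates what remains. The resulting dependent counts are handled by a Poisson Poincar\'e inequality.
\end{itemize}

\paragraph{Main idea:} There is no need for $P$ to be a polynomial. We take
\[
P(\lambda)=K(\lambda\ln n),\qquad K(x)=\frac{2-2\cos\sqrt x}{x},
\]
which is the Fej\'er kernel of the real line in the variable $\sqrt x$. Two properties of $K$ do all the work.

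First, $0\le K(x)\le 16/(16+x)$ on the \emph{whole} half-line, so there is no degree to choose, no interval to fit, and no tail to control. The error is one-sided and decays like $1/x$. This is the rate at which the signal of an $\epsilon$-far distribution decays as its $(n+1)$-st largest probability grows, so one statistic serves all scales.

Second, the square root puts $(2j+2)!$ in the denominator of the $j$-th Taylor coefficient. That is worth two factors of $j!$. One cancels the $j!$ in the Poisson probabilities, and the other turns $(\ln n)^j$ into a term of an exponential series. All weights are therefore at most $n^{1/4}$ in absolute value.

\paragraph{What is borrowed.} The closest earlier construction is that of \cite{BGY26}, who used Fej\'er weights in polynomial form to keep expected weights between $0$ and $1$; see Remark~\ref{rem:limit}. The Poissonized linear statistic and the bound on its variance through the largest weight follow \cite{WY19,FH26}. Comparing all elements with the one at the boundary of the $n$ heaviest is from \cite[Section 3.6]{FH26}. Taking a maximum with the number of distinct elements, to cover the case where that element is heavy, is from \cite{Wan26}. Non-polynomial estimators appear in \cite{GT56} and in \cite{OSW16}, where Poisson smoothing leads to a Bessel function of a square root. Using positivity to bound the number of species from below is classical \cite{Cha84,ML07}.

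\paragraph{Open questions.} We do not address the tolerant testing question of \cite{FH26}. Can it be answered by another entire function in place of $K$? Does $K$ also shorten the analysis of the set-valued problem in \cite{BGY26}?

\subsection{Organization}

\begin{description}
\item[Section~\ref{sec:define}] defines the tester and computes the expected weight of one element.
\item[Section~\ref{sec:analysis}] analyzes the tester and proves Theorem~\ref{thm:main}.
\item[Section~\ref{sec:lb}] deduces Corollary~\ref{cor:lb}.
\end{description}

\section{Defining the Tester}
\label{sec:define}

Fix $n\ge2$ and $\epsilon\in(0,1)$, and set
\[
L:=\ln n,\qquad m:=\frac{10^4\,n}{\epsilon L}.
\]

\subsection{The test statistic}

Until Section~\ref{sec:correct}, we draw $\bm M\sim\Poi(m)$ and then take $\bm M$ independent samples from $p$. Let $\bm N_i$ be the number of occurrences of element $i$. We use the following standard fact (see, e.g., \cite{Can20}).

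\begin{fact}
\label{fact:poisson}
The counts $\bm N_i$ are independent, and $\bm N_i\sim\Poi(\lambda_i)$ with $\lambda_i:=mp_i$.
\end{fact}

\begin{definition}[Test statistic]
For integers $j\ge0$, define
\[
w(j):=1-\frac{2\cdot j!}{(2j+2)!}\,(-L)^j .
\]
Let $\bm D$ be the number of distinct elements in the sample, and let
\[
\bm Z:=\sum_i w(\bm N_i),\qquad \Shat:=\max\left\{\bm D,\ \bm Z-4n^{3/4}\right\}.
\]
The tester accepts if $\Shat\le n$ and rejects otherwise.
\end{definition}

Since $w(0)=0$, only elements that occur in the sample contribute to $\bm Z$. The names of the elements play no role, so we assume that the domain is $\{1,2,\dots\}$ and that $p_1\ge p_2\ge\cdots$.

\begin{observation}
\label{obs:tail}
If $k\ge1$ and $p$ is $\epsilon$-far from support size $k$, then $\sum_{i>k}p_i>\epsilon$.
\end{observation}
\begin{proof}
Moving the mass $\sum_{i>k}p_i$ onto element $1$ gives a distribution with support size at most $k$, at exactly that distance from $p$.
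\end{proof}

\subsection{The Fej\'er kernel and the expected weight}

For $x\ge0$, define
\[
K(x):=\sum_{j\ge0}\frac{2\,(-x)^j}{(2j+2)!}.
\]
Then $K(0)=1$, and the cosine series gives $K(x)=(2-2\cos\sqrt x)/x$ for $x>0$.

\begin{proposition}
\label{prop:kernel}
For all $x\ge0$, we have $0\le K(x)\le\dfrac{16}{16+x}$.
\end{proposition}
\begin{proof}
Let $x=16\theta^2$ with $\theta>0$. Since $2-2\cos4\theta=16\sin^2\theta\cos^2\theta$, we have $K(x)=\sin^2\theta\cos^2\theta/\theta^2\ge0$, and
\[
(1+\theta^2)K(x)=\frac{\sin^2\theta}{\theta^2}\cos^2\theta+\sin^2\theta\cos^2\theta\le\cos^2\theta+\sin^2\theta=1.\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:mean}
Let $Q(\lambda):=\Ex{w(\bm N)}$ for $\bm N\sim\Poi(\lambda)$. Then $Q(0)=0$, and for all $\lambda\ge0$,
\[
\max\left\{1-e^{-\lambda},\ \frac{L\lambda}{16+L\lambda}\right\}\le Q(\lambda)\le1.
\]
\end{proposition}
\begin{proof}
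We compute
\[
Q(\lambda)=1-\sum_{j\ge0}\frac{e^{-\lambda}\lambda^j}{j!}\cdot\frac{2\cdot j!}{(2j+2)!}(-L)^j=1-e^{-\lambda}K(L\lambda).
\]
Both $e^{-\lambda}$ and $K(L\lambda)$ lie in $[0,1]$, so their product is nonnegative and at most either one of them. Now apply the upper bound of Proposition~\ref{prop:kernel}.
\end{proof}

\begin{remark}
\label{rem:limit}
The Chebyshev polynomials satisfy $T_d(1-\frac{x}{2d^2})\to\cos\sqrt x$ as $d\to\infty$. So $K$ is the limit of the Fej\'er polynomials $\frac2x\left(1-T_d(1-\frac{x}{2d^2})\right)$. This connects our statistic to the earlier ones, but the proof does not use it.
\end{remark}

\section{Analyzing the Tester}
\label{sec:analysis}

\subsection{Variance}

We bound the variance by a multiple of the mean, which will spare us a separate argument for very large supports.

\begin{proposition}
\label{prop:variance}
We have $\Ex{\bm Z}=\sum_iQ(\lambda_i)<\infty$ and $\Var{\bm Z}\le\sqrt n\cdot\Ex{\bm Z}$.
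\end{proposition}
\begin{proof}
Since $\frac12(2j+2)!\ge(2j+1)!=\prod_{t=1}^j2t(2t+1)\ge4^j(j!)^2$, every $j\ge1$ satisfies
\[
|w(j)|\le1+\frac{(L/4)^j}{j!}\le e^{L/4}=n^{1/4}.
\]
In particular $\sum_i|w(\bm N_i)|\le n^{1/4}\bm M$, which is square-integrable. By dominated convergence and Fact~\ref{fact:poisson}, the mean and variance of $\bm Z$ can be computed term by term. Using $w(0)=0$ and then Proposition~\ref{prop:mean},
\[
\Var{\bm Z}\le\sum_i\Ex{w(\bm N_i)^2}\le\sqrt n\sum_i(1-e^{-\lambda_i})\le\sqrt n\sum_iQ(\lambda_i).\qedhere
\]
\end{proof}

\subsection{The statistic is small when the support is small}

\begin{lemma}[Completeness]
\label{lem:complete}
If $s:=|\supp(p)|\le n$, then $\mathbb P[\Shat>s]\le1/16$.
\end{lemma}
\begin{proof}
We always have $\bm D\le s$. Since $Q(0)=0$ and $Q\le1$, we have $\Ex{\bm Z}\le s$, and hence $\Var{\bm Z}\le n^{3/2}$. Chebyshev's inequality gives $\Prob{\bm Z>s+4n^{3/4}}\le1/16$.
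\end{proof}

\subsection{The statistic is large when \texorpdfstring{$p$ is $\epsilon$-far}{p is far}}

The tester needs only the case $k=n$ of the next lemma. The other values of $k$ cost nothing extra.

\begin{lemma}[Soundness]
\label{lem:sound}
If $k\in\{0,\dots,n\}$ and $\sum_{i>k}p_i>\epsilon$, then $\mathbb P[\Shat\le k]\le1/16$.
\end{lemma}
\begin{proof}
\textbf{Case 1: $\lambda_{k+1}\ge6L$.} Each of the elements $1,\dots,k+1$ is absent from the sample with probability at most $e^{-6L}=n^{-6}$. Hence $\Prob{\bm D\le k}\le(n+1)n^{-6}\le3/64<1/16$.

\medskip\noindent
\textbf{Case 2: $\lambda_{k+1}<6L$.} Write $x_i:=L\lambda_i$ and $x:=x_{k+1}$. The choice of $m$ gives $\sum_{i>k}x_i>10^4n$. We have $x_i\ge x$ for $i\le k$ and $x_i\le x$ for $i>k$, so Proposition~\ref{prop:mean} gives
\[
\Ex{\bm Z}\ge\sum_i\frac{x_i}{16+x_i}\ge\frac{kx}{16+x}+\frac{10^4n}{16+x}=k+\frac{10^4n-16k}{16+x}.
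\]
From $\ln y\le y/e$ we get $L=8\ln(n^{1/8})\le3n^{1/8}$, so $16+x\le16+6L^2\le70n^{1/4}$. As $k\le n$, it follows that
\[
g:=\Ex{\bm Z}-k\ge100\,n^{3/4}.
\]
If $\Shat\le k$, then $\bm Z$ lies at least $g-4n^{3/4}\ge g/2$ below its mean. By Chebyshev's inequality and Proposition~\ref{prop:variance}, this has probability at most
\[
\frac{\sqrt n\,(k+g)}{(g/2)^2}\le\frac{4n^{3/2}}{g^2}+\frac{4\sqrt n}{g}\le\frac{4}{10^4}+\frac{4}{100}<\frac1{16}.\qedhere
\]
\end{proof}

\subsection{Correctness of the tester}
\label{sec:correct}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge2$. If $|\supp(p)|\le n$, the tester rejects with probability at most $1/16$ by Lemma~\ref{lem:complete}. If $p$ is $\epsilon$-far from support size $n$, it accepts with probability at most $1/16$ by Observation~\ref{obs:tail} and Lemma~\ref{lem:sound} with $k=n$.

To fix the sample size, take $\lfloor8m\rfloor$ samples and draw $\bm M\sim\Poi(m)$ independently. If $\bm M\le8m$, run the tester on the first $\bm M$ samples, and otherwise answer arbitrarily. By Markov's inequality this adds at most $1/8$ to the error probability, which stays below $1/4$.

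To test for support size $1$, compute $\Shat$ with $n=2$ and accept if and only if $\Shat\le1$. The same argument applies with $s=1$ and $k=1$.
\end{proof}

\section{From the Statistic to a Lower Bound on Support Size}
\label{sec:lb}

\begin{proof}[Proof of Corollary~\ref{cor:lb}]
Output $\bm T:=\min\{\lceil\Shat\rceil,n\}$. The inequality $\bm T\le|\supp(p)|$ is trivial if $|\supp(p)|>n$. Otherwise it fails with probability at most $1/16$, by Lemma~\ref{lem:complete}.

For the other inequality, let $k:=\min\{\eff_\epsilon(p),n\}-1$. Then $\sum_{i>k}p_i>\epsilon$: this is clear if $k=0$, and otherwise it follows from Observation~\ref{obs:tail}, because $k<\eff_\epsilon(p)$. By Lemma~\ref{lem:sound}, except with probability $1/16$ we have $\Shat>k$, and hence $\bm T\ge k+1$.

Fixing the sample size as in Section~\ref{sec:correct} brings the total failure probability to at most $\frac1{16}+\frac1{16}+\frac18=\frac14$.
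\end{proof}

\begin{thebibliography}{FCW43}

\bibitem[BF93]{BF93}
John Bunge and Michael Fitzpatrick.
Estimating the number of species: a review.
\emph{Journal of the American Statistical Association}, 88(421):364--373, 1993.

\bibitem[BGY26]{BGY26}
Jinge Bao, Minbo Gao, and Penghui Yao.
Optimal quantum junta testing.
arXiv:2609.37926, 2026.

\bibitem[Can20]{Can20}
Cl\'ement Canonne.
A survey on distribution testing: Your data is big. But is it blue?
\emph{Theory of Computing, Graduate Surveys}, 9, 2020.

\bibitem[Cha84]{Cha84}
Anne Chao.
Nonparametric estimation of the number of classes in a population.
\emph{Scandinavian Journal of Statistics}, 11(4):265--270, 1984.

\bibitem[FCW43]{FCW43}
Ronald A. Fisher, A. Steven Corbet, and Carrington B. Williams.
The relation between the number of species and the number of individuals in a random sample of an animal population.
\emph{Journal of Animal Ecology}, 12(1):42--58, 1943.

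\bibitem[FH26]{FH26}
Renato Ferreira Pinto Jr.\ and Nathaniel Harms.
Testing support size more efficiently than learning histograms.
\emph{TheoretiCS}, 5, Article 10, 2026. Preliminary version in STOC 2025. arXiv:2410.18915.

\bibitem[GT56]{GT56}
I. J. Good and G. H. Toulmin.
The number of new species, and the increase in population coverage, when a sample is increased.
\emph{Biometrika}, 43:45--63, 1956.

\bibitem[ML07]{ML07}
Chang Xuan Mao and Bruce G. Lindsay.
Estimating the number of classes.
\emph{The Annals of Statistics}, 35(2):917--930, 2007.

\bibitem[OSW16]{OSW16}
Alon Orlitsky, Ananda Theertha Suresh, and Yihong Wu.
Optimal prediction of the number of unseen species.
\emph{Proceedings of the National Academy of Sciences}, 113(47):13283--13288, 2016. See also arXiv:1511.07428.

\bibitem[VV11]{VV11}
Gregory Valiant and Paul Valiant.
Estimating the unseen: an $n/\log(n)$-sample estimator for entropy and support size, shown optimal via new CLTs.
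In \emph{Proceedings of STOC}, 2011.

\bibitem[Wan26]{Wan26}
Qisheng Wang.
Optimal support size testing.
arXiv:2610.18723, 2026.

\bibitem[WY19]{WY19}
Yihong Wu and Pengkun Yang.
Chebyshev polynomials, moment matching, and optimal estimation of the unseen.
\emph{The Annals of Statistics}, 47(2):857--883, 2019.

\end{thebibliography}

\end{document}
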